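\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\C}{\mathcal C}
\newcommand{\Thu}{\mathrm{Th}_\forall}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[Limit Objects for Arbitrary Structures]{Limit Objects for Arbitrary Structures and the Existence of Borel Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphons describe the limits of dense graphs. We construct their analog for every countable signature, function symbols included, for both quantifier-free and first-order convergence. This characterizes the quantifier-free limits of the weighted members of any class of finite structures. Such a limit has a rank, which is $1$ exactly when the limit can be a Borel structure, and which for finite groups is governed by the nilpotency class. Extraspecial $2$-groups disprove a conjecture of Charbit, Hosseini and Ossona de Mendez. For first-order convergence, we prove that every stable class has modeling limits, which removes the monadic hypothesis from a theorem of Braunfeld, Ne\v set\v ril and Ossona de Mendez, and that some dependent class does not.
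\end{abstract}
\maketitle

\section{Introduction}

Dense graphs converge to graphons \cite{LS06}, and graphs of bounded degree converge, in the sense of Benjamini and Schramm \cite{BS}, to graphings. Ne\v set\v ril and Ossona de Mendez \cite{NO12} placed both notions in one framework. Let $\sigma$ be a countable signature. A \emph{weighted} structure is a finite $\sigma$-structure $\A$ with a probability measure, and it is \emph{uniform} if this measure is. Write $\langle\phi,\A\rangle$ for the probability that independent random elements satisfy the formula $\phi$. A sequence $(\A_n)$ is \emph{QF-convergent} if $\langle\phi,\A_n\rangle$ converges for every quantifier-free $\phi$, and \emph{FO-convergent} if it does so for every first-order $\phi$.

The simplest candidate for a limit is a \emph{Borel structure}: a standard Borel space with Borel relations, Borel functions and a probability measure. It is a \emph{modeling} if all its definable sets are Borel. Quasirandom graphs have no Borel limit. So there are two basic problems: to find a limit object that always exists, and to decide when it can be a Borel structure or a modeling.

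For QF-convergence of relational structures, the first problem is solved by hypergraphons \cite{ES} and theons \cite{CR}, which correspond to the exchangeable arrays of Aldous and Hoover \cite{Ald,Kal}. With function symbols, a sample generates new elements, which may lie in a negligible set and satisfy equations among themselves. To our knowledge, only special cases have been treated, notably involutions (graphings), one unary function \cite{HNO}, and tree-semilattices. Charbit, Hosseini and Ossona de Mendez \cite{CHO} proved that tree-semilattices have Borel limits. They left the general case open and proposed the following.

\begin{conjecture}[\cite{CHO}]\label{conj}
Every QF-limit of finite structures with one binary operation is represented by a measurable map $w$ from $[0,1]^2$ to the probability measures on $[0,1]$.
\end{conjecture}

Ne\v set\v ril and Ossona de Mendez \cite{NO16} also ask for a graphon-like object for the finite models of a universal theory of one binary operation.

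The second problem is tied to model theory. A class is \emph{stable} if no formula $\phi(\bar x;\bar y)$ defines arbitrarily large half-graphs in its members. It is \emph{dependent} if every such formula has bounded VC-dimension in its members. Stable classes are dependent. Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO} constructed modeling FO-limits for \emph{monadically} stable classes, those that remain stable under all expansions by unary relations. This covers nowhere dense classes of graphs, but no infinite class of finite groups.

In this paper we solve the first problem for all signatures and both kinds of convergence. We solve the second for QF-convergence. For FO-convergence we show that stability suffices and that dependence does not.

\section{Statement of the Results}

A \emph{noise} on a countable set $I$ is a family $\xi=(\xi_T)$ of independent uniform variables in $[0,1]$, indexed by the nonempty finite subsets of $I$. Let $E_p$ be the cube whose coordinates are indexed by the nonempty subsets of $[p]=\{1,\dots,p\}$. For a tuple $\bar\imath=(i_1,\dots,i_p)$ of distinct indices, put
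$$\xi_{\bar\imath}=\bigl(\xi_{\{i_j:\,j\in T\}}\bigr)_{\emptyset\ne T\subseteq[p]}\in E_p.$$
A \emph{site} over $I$ is a pair $(S,n)$ with $S\subseteq I$ finite and $n\in\N$. Its \emph{support} is $S$. Let $D(I)$ be the set of sites over $I$.

\begin{definition}
Add to $\sigma$ a unary relation symbol $\mathrm{Dom}$. An \emph{algebron} $W$ consists of a Borel map $W_0:[0,1]\to D([1])$ and of Borel maps
$$W_{s,\bar a}:E_p\to D([p])\quad\text{or}\quad W_{s,\bar a}:E_p\to\{0,1\},$$
according as $s$ is a function symbol or a relation symbol. There is one such map for each symbol $s$, each $p\ge0$, and each tuple $\bar a$ of arguments for $s$ in $D([p])$ whose supports have union $[p]$.
\end{definition}

These maps are subject to no symmetry or compatibility condition. To sample from $W$, draw a noise $\xi$ on $\N$. List each finite $U\subseteq\N$ as $\bar\imath=(i_1,\dots,i_p)$ with $\xi_{\{i_1\}}<\dots<\xi_{\{i_p\}}$, which identifies $D(U)$ with $D([p])$. On a tuple $\bar a$ of sites whose supports have union $U$, interpret $s$ as $W_{s,\bar a}(\xi_{\bar\imath})$. Likewise let $g_i=W_0(\xi_{\{i\}})\in D(\{i\})$. The \emph{sample} $\M(W)$ is the $\sigma$-substructure of $D(\N)$ generated by the $g_i$ and the sites in $\mathrm{Dom}$. For every first-order formula put
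$$\langle\phi,W\rangle=\Pr[\M(W)\models\phi(g_1,\dots,g_p)].$$
For a graphon only the sites $(\{i\},1)$ are used. For a graphing, the sites with support $\{i\}$ enumerate the component of a random point.

For $k\geq1$, an algebron has \emph{rank} at most $k$ if its maps ignore the coordinates $T$ with $|T|>k$. The term is borrowed from theons \cite{CR2}. The rank of a QF-convergent sequence is the least rank, possibly infinite, of an algebron that is its QF-limit.

Our results on limit objects are the following.
\begin{itemize}
\item The QF-limits of weighted members of a class $\C$ are exactly those given by algebrons whose samples satisfy the universal theory of $\C$ (Theorem~\ref{thm:qf}). Every FO-convergent sequence has an algebron as FO-limit (Theorem~\ref{thm:fo}).
\item A sequence has a Borel QF-limit if and only if it has rank $1$, which is an entropy condition. The Borel limit can then be chosen to inherit all identities and quasi-identities (Theorem~\ref{thm:borel}).
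\item The classes whose limits have rank at most $k$ are characterized by forbidden patterns (Theorem~\ref{thm:class}). For classes of finite groups closed under powers, this means nilpotency of class at most $k$. Every finite rank occurs for uniform finite groups (Theorem~\ref{thm:groups}), and Conjecture~\ref{conj} is false (Theorem~\ref{thm:false}).
\end{itemize}
For modelings we prove:
\begin{itemize}
\item every FO-convergent sequence from a stable class has a modeling limit (Theorem~\ref{thm:stable});
\item some FO-convergent sequence from a dependent class has none (Theorem~\ref{thm:nip}).
\end{itemize}

Our converse in Theorem~\ref{thm:qf} concerns weighted structures. The uniform version contains the Aldous--Lyons problem, whose expected answer is now known to be false \cite{BCLV}. We settle it only for semilattices (Corollary~\ref{cor:semi}). Also, Theorem~\ref{thm:borel} makes no claim about non-Horn axioms, such as the tree axiom in \cite{CHO}.

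\section{Preliminaries}

We write $\Thu(\C)$ for the set of universal sentences true in all members of $\C$. When computing probabilities, we regard a sentence as a formula with a dummy variable.

\begin{definition}
A \emph{presentation} is a family of Borel maps $F_\phi:E_p\to\{0,1\}$, one for each quantifier-free $\phi(x_1,\dots,x_p)$, with the following property. For almost every noise $\xi$ on a countably infinite set $I$, there is a structure $\G$ generated by elements $g_i$, $i\in I$, such that for all $\phi$ and all tuples $\bar\imath$ of distinct indices
$$\G\models\phi(g_{\bar\imath})\iff F_\phi(\xi_{\bar\imath})=1.$$
It \emph{presents} $(\A_n)$ if $\langle\phi,\A_n\rangle\to\int F_\phi$ for all $\phi$. Its rank is defined as for algebrons.
\end{definition}

The structure $\G$ is unique up to isomorphism. An algebron of rank at most $k$ clearly gives a presentation of rank at most $k$.

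We use the Aldous--Hoover theorem in the following form \cite[Theorem 7.22 and Lemma 7.35]{Kal}. Let $(Y_{\bar\imath})$ be random elements of a standard Borel space, indexed by the finite tuples of distinct elements of $\N$. Suppose that their joint law is invariant under permutations of $\N$, and that subfamilies on disjoint sets of indices are independent. Then $(Y_{\bar\imath})$ has the law of $(f(\xi_{\bar\imath}))$ for some Borel map $f$ on $\bigcup_pE_p$.

\begin{lemma}\label{lem:pres}
Every QF-convergent sequence $(\A_n)$ has a presentation. In any presentation of it, $\G$ almost surely satisfies every universal sentence true in all the $\A_n$.
\end{lemma}
\begin{proof}
The quantifier-free type of an infinite independent sample from $\A_n$ is a random point of a compact space of types, and its law converges weakly. Under the limit law, the types $Y_{\bar\imath}$ of the finite subtuples satisfy the hypotheses above. This gives the presentation. If $\forall\bar y\,\psi$ holds in all $\A_n$, then each of the countably many formulas obtained by substituting terms for $\bar y$ in $\psi$ has probability $1$.
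\end{proof}

We also use \emph{Skolemization} \cite[Section 3.1]{Hod}. There are a countable signature $\sigma^*\supseteq\sigma$ and a universal $\sigma^*$-theory $T^*$ such that every nonempty $\sigma$-structure expands to a model of $T^*$, and every formula is equivalent modulo $T^*$ to a quantifier-free one. In particular, substructures of models of $T^*$ are elementary.

Finally, we need three facts on standard Borel spaces \cite[15.2, 18.10, 18.1]{Kec}. A Borel bijection has a Borel inverse (Lusin--Souslin). A Borel set with countable sections is a countable union of graphs of Borel maps (Lusin--Novikov). A Borel map has a universally measurable right inverse on its image (Jankov--von Neumann).

\section{Limits and Approximations}\label{sec:lim}

\subsection{Pivots}
We set aside part of the sample to serve as parameters, a device that goes back to \cite{Ald}. Fix a presentation and take $I=\N\sqcup P$, where $P$ is a countably infinite set of \emph{pivots}. For finite $S\subseteq\N$, let $\G_S$ be the substructure of $\G$ generated by the $g_i$ with $i\in S\cup P$.

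\begin{lemma}\label{lem:rec}
The following hold almost surely.
\begin{enumerate}
\item If $\G\models\phi(g_i,g_{\bar\jmath})$, where $\phi$ is quantifier-free and the indices are distinct, then $\G\models\phi(g_q,g_{\bar\jmath})$ for infinitely many $q\in P$.
\item $\G_S\cap\G_{S'}=\G_{S\cap S'}$ for all finite $S,S'\subseteq\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\xi_{\bar\jmath}$, the events $\phi(g_q,g_{\bar\jmath})$ for $q$ outside $\bar\jmath$ are independent and have the same probability. If it is zero, almost surely none occurs. Otherwise infinitely many occur with $q\in P$. This proves (1).

An element of $\G_S\cap\G_{S'}$ is the common value of a term over $S\cup P$ and a term over $S'\cup P$. Apply (1) to this equation to replace the indices of $S\setminus S'$ by pivots, one at a time. The second term never changes, so the element lies in $\G_{S\cap S'}$.
\end{proof}

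For finite $S\subseteq\N$, put $\eta_S=(\xi_{S\cup Q})_{Q\subseteq P\text{ finite}}$, omitting $Q=\emptyset$ when $S=\emptyset$. The $\eta_S$ are independent. Through a fixed isomorphism of probability spaces, we regard $(\eta_S)_{S\ne\emptyset}$ as a noise on $\N$. It has two further properties.
\begin{itemize}
\item[(P1)] The quantifier-free type of $g_{\bar\imath}$ over $(g_q)_{q\in P}$ is a Borel function of $(\eta_\emptyset,\eta_{\bar\imath})$, the same for all $\bar\imath$ in $\N$ of a given length. If the presentation has rank at most $k$, this function ignores the $\eta_S$ with $|S|>k$.
\item[(P2)] The quantifier-free type of $(g_i)_{i\in\N}$ is independent of $\eta_\emptyset$.
\end{itemize}

\subsection{The limit object}

\begin{lemma}\label{lem:alg}
For every presentation there is an algebron $W$, of no greater rank, such that $\langle\phi,W\rangle=\int F_\phi$ for all quantifier-free $\phi$, and such that every sentence almost surely true in $\G$ is almost surely true in $\M(W)$.
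\end{lemma}
\begin{proof}
For each $p$, enumerate as $\tau_{p,1},\tau_{p,2},\dots$ the terms in $x_1,\dots,x_p$ and the constants $g_q$, $q\in P$. By Lemma~\ref{lem:rec}, each $a\in\G$ lies in $\G_S$ for a least set $S$. List $S$ as $\bar\imath$ by increasing $\eta_{\{i\}}$, and let $n$ be least with $a=\tau_{|S|,n}(g_{\bar\imath})$. Call the site $(S,n)$ the \emph{name} of $a$. Distinct elements have distinct names.

Let $\bar\imath$ list a finite set $U$ in the same way. The quantifier-free type of $g_{\bar\imath}$ over the pivots determines which sites of $D(U)$ are names, and which relations hold between the elements they name. It also determines the name of the value of each function on these elements, and this name lies in $D(U)$ because $\G_U$ is a substructure. Each of these data is given by a countable Boolean combination of atomic formulas. By (P1), they are Borel functions of $(\eta_\emptyset,\eta_{\bar\imath})$.

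For a fixed value of $\eta_\emptyset$, take these functions as the maps $W_{s,\bar a}$, with fixed default values when an argument is not a name. Let $\mathrm{Dom}$ be the set of names, and let $W_0$ give the name of $g_i$. For almost every $\eta_\emptyset$, naming is almost surely an isomorphism from $\G$ to the sample of $W$ with noise $\eta$, and it respects the $g_i$, $i\in\N$. By (P2) and Fubini's theorem, almost every $\eta_\emptyset$ yields the required $W$. The bound on the rank follows from (P1).
\end{proof}

Thus the rank of a sequence is also the least rank of its presentations.

\begin{theorem}\label{thm:qf}
Let $\C$ be a class of finite $\sigma$-structures. Every QF-convergent sequence of weighted members of $\C$ has as QF-limit an algebron $W$ with $\M(W)\models\Thu(\C)$ almost surely. Conversely, every such algebron is the QF-limit of weighted members of $\C$. In particular, every algebron is a QF-limit of weighted finite structures.
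\end{theorem}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem:pres} and~\ref{lem:alg}.

The converse is a sampling argument, as in \cite{CHO}. Fix $\epsilon>0$ and finitely many quantifier-free formulas $\phi$ in $p$ variables. The proportion of $\bar\imath\in[n]^p$ with $\M(W)\models\phi(g_{\bar\imath})$ has mean $\langle\phi,W\rangle+O(1/n)$. Its variance is $O(1/n)$, since disjoint tuples give independent events. So we can fix $n$ and an outcome in which all these proportions are within $\epsilon$ of $\langle\phi,W\rangle$ and $\M(W)\models\Thu(\C)$.

Let $\delta(x_1,\dots,x_n)$ be the conjunction of those formulas $\phi(x_{\bar\imath})$ and $\neg\phi(x_{\bar\imath})$ that hold of $g_1,\dots,g_n$. Then $\forall\bar x\,\neg\delta$ is not in $\Thu(\C)$, so some member of $\C$ contains a tuple satisfying $\delta$. Give that member the empirical measure of the tuple.

For the last assertion, a satisfiable quantifier-free formula is satisfiable in a finite structure: keep the values of its subterms, and redefine the functions wherever they leave this set. So the universal theory of all finite structures holds in every structure.
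\end{proof}

\begin{theorem}\label{thm:fo}
Every FO-convergent sequence of weighted structures has an algebron as FO-limit.
\end{theorem}
\begin{proof}
Expand the structures to models of $T^*$ and pass to a subsequence that is QF-convergent in $\sigma^*$. Theorem~\ref{thm:qf} gives a QF-limit $W$ with $\M(W)\models T^*$ almost surely. By quantifier elimination it is an FO-limit. In the algebron of Lemma~\ref{lem:alg}, the domain of $\M(W)$ is $\mathrm{Dom}$. Hence forgetting the symbols of $\sigma^*\setminus\sigma$ does not change this domain.
\end{proof}

\section{Rank and Borel Limits}

\subsection{Grids}
We first read the rank from the limiting statistics. The entropy method is known for graphons \cite{Jan} and for relational structures \cite{AFP}.

Let $\phi(x_1,\dots,x_d;\bar y)$ be a quantifier-free formula with $d\ge2$ distinguished variables. An \emph{$m$-grid} in a structure consists of elements $a_{\ell,j}$ ($\ell\in[d]$, $j\in[m]$) and a tuple $\bar b$, with repetitions allowed. Its \emph{pattern} is
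$$\{\bar\jmath\in[m]^d:\ \phi(a_{1,j_1},\dots,a_{d,j_d};\bar b)\}.$$
For a QF-convergent sequence, the pattern of a grid of independent random elements has a limit law. Let $H_m(\phi)$ be its entropy in bits. In a presentation, this law is that of the pattern of a grid of generators with distinct indices.

\begin{lemma}\label{lem:grid}
Consider any presentation of the sequence.
\begin{enumerate}
\item If $F_\phi$ is almost everywhere equal to a function that ignores all coordinates $T\supseteq[d]$, then $H_m(\phi)=o(m^d)$.
\item Otherwise $H_m(\phi)\ge cm^d$ for some $c>0$, and for every $m$ every subset of $[m]^d$ is the pattern with positive probability.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0<\epsilon<1/2$. Outside a set of measure $\epsilon$, the map $F_\phi$ agrees with a $\{0,1\}$-valued function of finitely many binary digits of the coordinates $T\not\supseteq[d]$. The whole grid involves $O_\epsilon(m^{d-1})$ such digits. The pattern is determined by these digits and by $m^d$ error indicators, each with probability at most $\epsilon$. The entropy of such an indicator tends to $0$ with $\epsilon$.

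(2) Let $u$ be the integral of $F_\phi$ over the coordinates $T\supseteq[d]$. The event $0<u<1$ has some probability $\kappa>0$. For each $\bar\jmath$, the noise variables that occupy the coordinates $T\supseteq[d]$ are used by no other entry of the pattern. Given all the remaining noise, the entries are therefore independent, and their probabilities $u_{\bar\jmath}$ are distributed as $u$. Conditioning does not increase entropy, which gives the lower bound.

It remains to see that, with positive probability, $0<u_{\bar\jmath}<1$ for all $\bar\jmath$. If one index in an event is replaced by $m$ different indices, the resulting events are independent and equiprobable given the noise avoiding these indices. By Jensen's inequality, their intersection has probability at least the $m$th power of the original one. Doing this for the $d$ indices in turn gives probability at least $\kappa^{m^d}$.
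\end{proof}

\begin{corollary}\label{cor:rank}
A QF-convergent sequence has rank at most $k$ if and only if $H_m(\phi)=o(m^{k+1})$ for every atomic $\phi$ and every choice of $k+1$ distinguished variables.
\end{corollary}
\begin{proof}
Necessity is Lemma~\ref{lem:grid}(1). Conversely, each set $T$ with $|T|>k$ contains a set of size $k+1$. So by Lemma~\ref{lem:grid}(2), for atomic $\phi$ the map $F_\phi$ ignores each such coordinate up to a null set, and hence ignores them all. This passes to Boolean combinations, and a presentation may be changed on null sets.
\end{proof}

\subsection{Borel limits}
A presentation of rank $1$ consists of maps $F_\phi$ on $[0,1)^p$. They are coherent only almost everywhere, whereas an identity in a Borel structure must hold everywhere. Coregliano and Razborov \cite{CR} overcame this for relational Horn theories using density points. With functions we must also build a standard Borel domain, and for this we approximate by a countable structure.

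\begin{lemma}\label{lem:approx}
Let $F$ be a rank $1$ presentation of $(\A_n)$. There are a countable model $\M$ of the universal sentences true in all $\A_n$, and Borel maps $r_h:[0,1)\to M$ for $h\in\N$, with the following property. For each quantifier-free $\phi$ and almost every $\bar t$, whenever $h_1,\dots,h_p$ are all sufficiently large,
$$\M\models\phi(r_{h_1}(t_1),\dots,r_{h_p}(t_p))\iff F_\phi(\bar t)=1.$$
\end{lemma}
\begin{proof}
Take $\bar t$ uniform, and resample one coordinate within its dyadic interval of length $2^{-n}$. Let $\delta_\phi(n)$ be the probability that $F_\phi$ changes, maximized over the coordinate. It tends to $0$. By diagonalization, choose $n_1<n_2<\cdots$ such that $\sum_h(h+1)^p\delta_\phi(n_h)<\infty$ for every $\phi$.

For each $h$ and each dyadic interval $J$ of length $2^{-n_h}$, choose $z_{h,J}\in J$ uniformly and independently. Any finitely many of these points have an absolutely continuous joint law. So almost surely the values of $F$ on them define a structure $\M$, generated by elements $g_{h,J}$, which satisfies the required universal sentences. For $t\in J$ put $r_h(t)=g_{h,J}$ and $z_h(t)=z_{h,J}$. Also put $z_\infty(t)=t$.

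Let $\bar h\in(\N\cup\{\infty\})^p$ have largest finite entry $h$. Call $\bar h$ \emph{bad} if the $t_j$ lie in distinct dyadic intervals of length $2^{-n_{\min\bar h}}$, and the value $F_\phi(z_{h_1}(t_1),\dots,z_{h_p}(t_p))$ changes when the first entry equal to $h$ is replaced by $\infty$. Given such a separated $\bar t$, the points $z_{h_j}(t_j)$ with $h_j$ finite are independent and uniform in their intervals. Independent resampling of the other coordinates preserves their uniform law. Hence $\bar h$ is bad with probability at most $\delta_\phi(n_h)$.

At most $(h+1)^p$ tuples have largest finite entry $h$. By the Borel--Cantelli lemma, almost surely only finitely many tuples are bad. If all entries of $\bar h$ are large enough, we can therefore replace them by $\infty$ one at a time without changing the value. By Fubini's theorem, almost every choice of the $z_{h,J}$ works.
\end{proof}

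\begin{theorem}\label{thm:borel}
For a QF-convergent sequence $(\A_n)$ the following are equivalent:
\begin{enumerate}
\item it has rank $1$;
\item $H_m(\phi)=o(m^2)$ for every atomic $\phi$ with two distinguished variables;
\item it has a Borel structure as QF-limit;
\item it has as QF-limit a Borel structure satisfying every universal Horn sentence true in all the $\A_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:rank} gives (1)$\Leftrightarrow$(2), and (4)$\Rightarrow$(3) is trivial. The measure of a Borel structure is a Borel image of Lebesgue measure, which gives (3)$\Rightarrow$(1).

Assume (1) and apply Lemma~\ref{lem:approx}. Let $\mathcal T$ be the set of terms in constants from $M$ and variables $x_t$, $t\in[0,1)$. A term is specified by one of countably many shapes and by the increasing list of its variables, so $\mathcal T$ is a standard Borel space. A map $h:[0,1)\to\N$ evaluates terms in $\M$ by $x_t\mapsto r_{h(t)}(t)$. Say that an atomic formula in such terms holds \emph{eventually} if, for some $n$, it holds for every $h$ that is at least $n$ on its variables. This is a Borel condition.

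Let $\mathbf B$ be the quotient of $\mathcal T$ by eventual equality $\approx$, with relations given by eventual truth. It is a substructure of a reduced power of $\M$. So it satisfies all universal Horn sentences true in $\M$.

Suppose that $\tau\approx\tau'$, with threshold $n$ and sets of variables $S$ and $S'$. In $\tau$, replace each $x_t\in S\setminus S'$ by the constant $r_n(t)$. The new term is still equivalent to $\tau'$, and its variables lie in $S\cap S'$. Hence each class has a least set of variables. Select in the class the term with these variables whose shape comes first. This term is found from any member $\tau$ of the class by a search through the countably many terms in the variables of $\tau$. So the selection is Borel. The selected terms form a standard Borel domain for $\mathbf B$, on which all functions and relations are Borel.

Give $\mathbf B$ the image of Lebesgue measure under $t\mapsto x_t$. By Lemma~\ref{lem:approx}, for almost every $\bar t$, an atomic formula $\phi$ holds of $(x_{t_1},\dots,x_{t_p})$ exactly when $F_\phi(\bar t)=1$. The same follows for Boolean combinations.
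\end{proof}

\subsection{Classes of bounded rank}
The next theorem extends the characterization of random-free graph classes by Lov\'asz and Szegedy \cite{LS10}. For relational structures, results of this kind are due to Chernikov and Towsner \cite{CT}.

\begin{theorem}\label{thm:class}
Let $\C$ be a class of finite structures, let $k\ge1$, and let $d=k+1$. The following are equivalent:
\begin{enumerate}
\item every QF-convergent sequence of weighted members of $\C$ has rank at most $k$;
\item for every atomic $\phi(x_1,\dots,x_d;\bar y)$, some subset of some $[m]^d$ is not the pattern of any grid in a member of $\C$.
\end{enumerate}
If $\C$ is closed under finite direct powers, they are also equivalent to:
\begin{enumerate}
\item[(3)] for no such $\phi$ does a $2$-grid in a member of $\C$ have a pattern of size $2^d-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:grid} and Corollary~\ref{cor:rank} give (2)$\Rightarrow$(1).

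Suppose that (2) fails for $\phi$, and let $q=|\bar y|$. Choose sets $R_n\subseteq[n]^d$ whose restriction to a random box of any fixed dimensions tends in law to the uniform distribution. Random subsets provide such a sequence, by the second moment method. Realize $R_n$ as a pattern in some $\A_n\in\C$. To draw a random element of $\A_n$, choose a uniform label $\ell\in[d+q]$. Return $a_{\ell,j}$ with $j$ uniform if $\ell\le d$, and $b_{\ell-d}$ otherwise. Pass to a QF-convergent subsequence.

In a random $m$-grid, condition on the labels. Suppose that the $q$ parameters have their intended labels, and that $m_\ell$ elements of row $\ell$ have label $\ell$. Then in the limit the pattern contains $m_1\cdots m_d$ independent fair bits. Averaging over the labels gives $H_m(\phi)\ge(d+q)^{-d-q}m^d$. So (1) fails.

Clearly (3) implies (2). If (3) fails in $\A$, then repeating elements realizes in $\A$ both $[m]^d$ and the complement of any single point. An atomic formula holds in a direct power exactly when it holds in each coordinate. So every intersection of these patterns, that is, every subset of $[m]^d$, is realized in a power of $\A$.
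\end{proof}

\section{Modeling Limits}

\subsection{Stable classes}
We start, as in \cite{BNO}, from independent realizations of types over a countable model. Without monadic stability, new witnesses may then be needed over every finite set of these elements. We supply them by a Borel version of the locally atomic models of Lachlan \cite{Lac} and the stable systems of Shelah \cite[Chapter XII]{She}.

Let $T$ be a complete stable theory, $\mathfrak U$ a sufficiently saturated model, and $\M\prec\mathfrak U$ countable. Truth is evaluated in $\mathfrak U$. A family is \emph{independent} over $M$ if the type of each member over $M$ and the other members is finitely satisfiable in $M$. A formula $\theta(x)$ \emph{decides} $\phi(x)$ if it implies $\phi(x)$ or implies $\neg\phi(x)$. We use two standard facts \cite[Chapter 8]{TZ}.
\begin{itemize}
\item[(S1)] Every family of types over $M$ is realized by an independent family. The type of an independent family over $M$ is determined by the types of its members.
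\item[(S2)] For every set $A$ and formula $\phi(x,\bar y)$, each consistent formula over $A$ is implied by a consistent formula over $A$ that decides $\phi(x,\bar b)$ for all $\bar b$ in $A$.
\end{itemize}
A failure of (S2) would give an infinite binary tree of consistent instances of $\phi$, which stability forbids.

\begin{definition}
Let $X$ be a standard Borel space. A \emph{system} is a set $B\subseteq\mathfrak U$ with a map $\supp$ from $B$ to the finite subsets of $X$. We require that the sets $B_S=\{b:\supp b\subseteq S\}$ be countable for finite $S$, that $B_\emptyset=M$, and that the following hold.
\begin{itemize}
\item[$(*)$] If $\phi(b_1,\dots,b_r)$ holds for elements of $B$, and $t\in X$, then $\phi(b'_1,\dots,b'_r)$ holds for some $b'_j\in B$ such that $\supp b'_j\subseteq\supp b_j\setminus\{t\}$, and $b'_j=b_j$ whenever $t\notin\supp b_j$.
\end{itemize}
The system is \emph{Borel} if $B$ carries a standard Borel structure for which $\supp$ and the restrictions to $B$ of all relations definable without parameters are Borel.
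\end{definition}

Applying $(*)$ successively to points outside $S$ gives:
\begin{itemize}
\item[$(**)$] a formula over $B_S$ that is satisfied by a tuple of $B$ is satisfied by a tuple of $B_S$.
\end{itemize}
In a Borel system, the Lusin--Novikov theorem enumerates $B_S$, and hence the formulas over $B_S$, by Borel functions of $S$.

\begin{lemma}\label{lem:step}
Let $k\ge1$, and let $B$ be a Borel system with $B_S\prec\mathfrak U$ whenever $|S|<k$. For $|S|=k$, let $\theta_S(x)$ be a consistent formula over $B_S$ that is a Borel function of $S$. Then $B$ is a Borel subset of a Borel system $B'$, obtained by adding elements with supports of size $k$, in which each $\theta_S$ has a solution in $B'_S$.
\end{lemma}
\begin{proof}
Enumerate the formulas $\phi(x,\bar y)$ as $\phi_1,\phi_2,\dots$. Put $\theta_{S,0}=\theta_S$. Let $\theta_{S,n}$ be the first consistent formula over $B_S$ that implies $\theta_{S,n-1}$ and decides all instances of $\phi_n$ over $B_S$. It exists by (S2), and it is a Borel function of $S$. If some element of $B_S$ satisfies all the $\theta_{S,n}$, which is a Borel condition, add nothing for $S$. Otherwise choose any $c_S\in\mathfrak U$ satisfying them all, and give it support $S$.

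We show by induction that adding finitely many of the $c_S$ produces a system. Let $B^+$ be a system obtained in this way, and let $S$ be a further set for which $c_S$ was chosen. Note that $B^+_S=B_S$.

If $c_S\in B^+$, let $\phi_n$ be $x=y$. By $(**)$, the formula $\theta_{S,n}$ has a solution $b\in B_S$, so it implies $x=b$. This contradicts the choice of $c_S$. Thus $c_S$ is a new element.

For any $n$, failure of $\theta_{S,n}$ to decide $\phi_n(x,\bar b)$ is a first-order property of $\bar b$ over $B_S$. By $(**)$, no tuple of $B^+$ has this property. Hence for all $\bar b$ in $B^+$,
\begin{equation}\label{eq:iso}
\phi_n(c_S,\bar b)\iff\forall x\,\bigl(\theta_{S,n}(x)\to\phi_n(x,\bar b)\bigr).
\end{equation}
To check $(*)$, suppose that $\phi_n(c_S,\bar b)$ holds, and let $t\in X$. Write $\theta_{S,n}$ as $\theta(x,\bar a)$ with $\bar a$ in $B_S$. Apply $(*)$ in $B^+$ to
$$\exists x\,\theta(x,\bar a)\ \wedge\ \forall x\,\bigl(\theta(x,\bar a)\to\phi_n(x,\bar b)\bigr),$$
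obtaining $\bar a'$ and $\bar b'$. If $t\notin S$, then $\bar a'=\bar a$, so $\phi_n(c_S,\bar b')$ holds. If $t\in S$, then $\bar a'$ lies in the model $B_{S\setminus\{t\}}$. This model contains a solution $c'$ of $\theta(x,\bar a')$, and $\phi_n(c',\bar b')$ holds. This completes the induction.

Since $(*)$ concerns finite tuples, adding all the $c_S$ gives a system $B'$. Identify $c_S$ with $S$, so that $B'$ is the disjoint union of two standard Borel spaces. Each formula defines a Borel set of tuples, by induction on the number of distinct new elements in the tuple. Indeed, split the tuples into countably many Borel pieces according to the positions of the first new element $c_S$ and the parameter-free formula underlying $\theta_{S,n}$. On each piece, \eqref{eq:iso} replaces $c_S$ by parameters in $B$ that are Borel functions of $S$.
\end{proof}

\begin{theorem}\label{thm:stable}
Every FO-convergent sequence of weighted structures whose limit theory is stable has a modeling FO-limit. This applies to every FO-convergent sequence from a stable class.
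\end{theorem}
\begin{proof}
Let $T$ be the limit theory. Skolemize, pass to a QF-convergent subsequence, and take a presentation with pivots as in Section~\ref{sec:lim}. Fix a typical value of $\eta_\emptyset$. The $\sigma$-reduct of $\G_\emptyset$ is then a fixed countable model $\M$ of $T$, and it is almost surely elementary in the reduct of $\G$. From now on we work in $\sigma$.

By (P1), the type of $g_i$ over $M$ is $p(\eta_{\{i\}})$ for a Borel map $p:[0,1]\to S_1(M)$. By Lemma~\ref{lem:rec}(1) and quantifier elimination in $T^*$, the family $(g_i)_{i\in\N}$ is almost surely independent over $M$. Choose an independent family $(a_t)_{t\in[0,1]}$ with $a_t$ realizing $p(t)$.

The type of $(a_{t_1},\dots,a_{t_r})$ over $M$ is a Borel function of the distinct points $t_1,\dots,t_r$. Indeed, the types of independent tuples form a Borel subset of $S_r(M)$. By (S1), restriction is a bijection from this set onto $S_1(M)^r$, so its inverse is Borel. Now (S1) and (P2) give, for every formula $\phi$ and uniform $\bar t$,
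\begin{equation}\label{eq:stat}
\Pr[\phi(a_{t_1},\dots,a_{t_r})]=\lim_n\langle\phi,\A_n\rangle.
\end{equation}

Let $X$ be the Borel set of $t$ with $a_t\notin M$. By finite satisfiability, the $a_t$ with $t\in X$ are distinct. Give $a_t$ support $\{t\}$ and give the elements of $M$ empty support. Then $M\cup\{a_t:t\in X\}$ is a Borel system, as $(*)$ is again finite satisfiability.

For $k=1,2,\dots$ in turn, apply Lemma~\ref{lem:step} countably many times and take the union. At each stage, enumerate the formulas in one variable over $B_S$, $|S|=k$, by Borel functions of $S$, replacing inconsistent ones by $x=x$. Arrange that each of these countably many functions is treated at some later stage. Countable increasing unions of these Borel systems are Borel systems. By the Tarski--Vaught test, after round $k$ we have $B_S\prec\mathfrak U$ for all $|S|\le k$.

The final system $B$ is the directed union of the $B_S$, so $B\prec\mathfrak U$. Hence all its definable sets are Borel. With the image of Lebesgue measure under $t\mapsto a_t$, it is a modeling FO-limit by \eqref{eq:stat}.
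\end{proof}

All modules are stable \cite{Pre}, so we obtain:

\begin{corollary}
Every FO-convergent sequence of finite abelian groups, or of finite modules over a fixed countable ring, has a modeling FO-limit.
\end{corollary}

\subsection{A dependent class without modeling limits}
By Theorem~\ref{thm:class}, limits in a dependent class have rank $1$, even after all definable relations are named. The following obstruction is therefore unrelated to quasirandomness. We hide the parity function of $\Z/3^n$ in a double cover, where formulas cannot read it but a measure can.

Let $R_n=\Z/3^n$. For $y\in R_n$, let $\varepsilon(y)\in\Z/2$ be the parity of its representative in $\{0,\dots,3^n-1\}$. Thus $\varepsilon(y+1)=\varepsilon(y)+1$ if and only if $y\neq-1$. Let
$$\alpha=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
These matrices freely generate a subgroup of finite index in $\mathrm{SL}_2(\Z)$, and they generate each $\mathrm{SL}_2(R_n)$. The resulting Cayley graphs of the groups $\mathrm{SL}_2(R_n)$ form a family of expanders. This classical consequence of Selberg's theorem is also a special case of \cite{BV}.

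On $C_n=\mathrm{GL}_2(R_n)\times R_n\times\Z/2$, define the projection $\pi(x,y,e)=(x,y)$ and the permutations
\begin{gather*}
\tilde\lambda(x,y,e)=(\lambda x,\,y,\,e+\varepsilon(y))\qquad(\lambda\in\{\alpha,\beta\}),\\
\gamma(x,y,e)=(x,y+1,e),\qquad\iota(x,y,e)=(x,y,e+1).
\end{gather*}
The involution $\iota$ commutes with the others, and
\begin{equation}\label{eq:comm}
\tilde\lambda\gamma=\iota\gamma\tilde\lambda\quad\text{at all points with }y\ne-1.
\end{equation}

The uniform structure $\A_N$ is the disjoint union of three marked parts. The first is the ordered set $[N]$ of \emph{levels}. The second is $\bigsqcup_{n\le N}R_n$, with the level map, the ring operations within each level, and the reduction $(a,m)\mapsto a\bmod 3^m$ to lower levels. These two parts form the \emph{base}. The third is $C=\bigsqcup_{n\le N}C_n$, with the four permutations and the five coordinates of $\pi$. Partial functions are given by their graphs, so the signature is finite. It contains no symbol for $e$ or $\varepsilon$.

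\begin{lemma}\label{lem:dep}
The class $\{\A_N:N\in\N\}$ is dependent.
\end{lemma}
\begin{proof}
Let $w$ be a group word in the four permutations. We claim that $wc=c$ is equivalent to a base formula in $\pi(c)$ that does not depend on $N$. Let $w_0$ be the word in $\alpha,\beta$ left after deleting the other letters, and let $L$ be its length. There are integers $j,j_1,\dots,j_L,e_0$ such that
$$w(x,y,e)=\Bigl(w_0x,\ y+j,\ e+e_0+\sum_{\ell=1}^L\varepsilon(y+j_\ell)\Bigr).$$
If $w_0\neq1$ in $\mathrm{SL}_2(\Z)$ or $j\ne0$, then $w$ has fixed points only in boundedly many initial levels. Their projections can be listed by a formula. Otherwise $L$ is even, by freeness, and the sum splits into pairs. For $i\le i'$, the sum $\varepsilon(y+i)+\varepsilon(y+i')$ is the parity of the number of integers $s\in[i,i')$ with $y+s\ne-1$. This is definable in the base, which proves the claim.

Let $\mathbf K$ be a model of the common theory of the $\A_N$. We may take it $\aleph_0$-saturated, with strongly $\aleph_0$-homogeneous base. The free group on four letters acts on $C$, and its orbits are the preimages of its orbits on $\pi(C)$. Let $f$ be an automorphism of the base. If $\pi(c')=f(\pi(c))$, then by the claim $c$ and $c'$ have the same stabilizer. So $wc\mapsto wc'$ lifts $f$ on the orbit of $c$. These lifts can be chosen independently on the orbits, and together they give an automorphism of $\mathbf K$.

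It follows that the type of a tuple is determined by the base type of its base entries and projections, together with the equations $wc_i=c_j$ between its entries in $C$. By compactness, every formula is a Boolean combination of such base formulas and equations. The base of $\A_N$ is uniformly interpretable in the field $\mathbb Q_3$ with parameter $3^N$, and this field is dependent \cite{Bel}. Each equation defines a unary relation or the graph of a bijection. Boolean combinations preserve finite VC-dimension, so $\mathbf K$ is dependent. Compactness makes the bounds uniform over the class.
\end{proof}

\begin{theorem}\label{thm:nip}
No FO-convergent subsequence of $(\A_N)$ has a modeling FO-limit.
\end{theorem}
\begin{proof}
Suppose that $\mathbf L$ is such a limit. Its levels begin with the standard levels $1,2,\dots$ and end with a nonstandard level $\top$. For a nonstandard level $\rho$, the reductions to the standard levels define a Borel ring homomorphism $\st:R_\rho\to\Z_3$ to the $3$-adic integers.

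The set $C_N$ contains at least half of $\A_N$, and its coordinate $y$ is uniform. So some probability measure on $R_\top$ is sent by $\st$ to Haar measure. By the Jankov--von Neumann theorem, there is a Borel map $s:\Z_3\to R_\top$ with $\st(s(u))=u$ almost everywhere.

\emph{Step 1: an almost additive section.} For independent Haar distributed $u,v$, let $\ell$ be the largest level at which both
$$s(u+v)-s(u)-s(v)\qquad\text{and}\qquad s(v+1)-s(v)-1$$
reduce to zero. Almost surely $\ell$ exists and is nonstandard, and it is a Borel function of $(u,v)$. There is a nonstandard level $\rho$ with $\Pr[\ell\ge\rho]>0.99$. Otherwise, by Fubini's theorem, the first of $m+1$ independent copies of $\ell$ would be a minimum with probability at most $0.99^m$. By symmetry this probability is at least $1/(m+1)$, a contradiction for large $m$. Let $\bar s$ be the reduction of $s$ to level $\rho$.

\emph{Step 2: an additive section.} We use the self-correction argument of Blum, Luby and Rubinfeld \cite{BLR}. Fix any $u$. For independent $v,v'$, with probability at least $0.98$,
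$$\bar s(u+v)+\bar s(v')=\bar s(u+v+v')=\bar s(u+v')+\bar s(v).$$
So two independent copies of $\bar s(u+v)-\bar s(v)$ agree with probability at least $0.98$. Since $R_\rho$ is standard Borel, this probability is the sum of the squared masses of the atoms. Hence there is a unique atom $\psi(u)$ of mass at least $0.98$. The map $\psi$ has a Borel graph, so it is Borel. For a suitable $v$,
$$\psi(u+u')=\bigl(\bar s(u+u'+v)-\bar s(u'+v)\bigr)+\bigl(\bar s(u'+v)-\bar s(v)\bigr)=\psi(u)+\psi(u').$$
Moreover $\psi(1)=1$ by the choice of $\rho$, and $\st(\psi(u))=u$ for all $u$.

\emph{Step 3: pulling back the cover.} Let $K=\mathrm{SL}_2(\Z_3)$, and apply $\psi$ to matrices entrywise. For $x\in K$, the matrix $\psi(x)$ is invertible, because it is invertible modulo $3$. Additivity gives $\psi(\lambda x)=\lambda\psi(x)$ and $\psi(y+1)=\psi(y)+1$. Let $c(x,y)$ be the smaller of the two points above $(\psi(x),\psi(y))$ in a fixed Borel linear order. Define Borel maps $a_\alpha,a_\beta,b:K\times\Z_3\to\Z/2$ by
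$$\tilde\lambda c(x,y)=\iota^{a_\lambda(x,y)}c(\lambda x,y),\qquad\gamma c(x,y)=\iota^{b(x,y)}c(x,y+1).$$
If $y\ne-1$, then $\psi(y)\neq-1$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:coc}
a_\lambda(x,y+1)=a_\lambda(x,y)+b(\lambda x,y)+b(x,y)+1.
\end{equation}

\emph{Step 4: the contradiction.} Let $V$ be the group of measurable maps $K\to\Z/2$ modulo null sets, and let $\|f\|$ be the Haar measure of $\{f\neq0\}$. This group is complete and separable. Define $\partial:V\to V^2$ by
$$\partial f=(f\circ\alpha+f,\ f\circ\beta+f),$$
and use the sum of the two norms on $V^2$. By expansion, there is $\kappa>0$ with
$$\|\partial f\|\ge\kappa\min(\|f\|,\|f+1\|)$$
for all locally constant $f$, and hence by density for all $f$. So if $\partial f_n$ converges, then $f_n$ is Cauchy modulo constants. It follows that $\partial V$ is closed, and $V^2/\partial V$ is a separable metrizable group.

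Let $\Theta(y)$ be the class of $(a_\alpha(\cdot,y),a_\beta(\cdot,y))$ in this quotient. The map $\Theta$ is Borel. By \eqref{eq:coc}, $\Theta(y+1)=\Theta(y)+(1,1)$ for $y\ne-1$. Thus $\Theta$ is almost everywhere invariant under the ergodic translation $y\mapsto y+2$ of $\Z_3$, and is almost everywhere constant. Hence $(1,1)=\partial f$ for some $f$. Then $f\circ\alpha^{3^n}=f+1$ for all $n$. But $\alpha^{3^n}$ tends to the identity in $K$, so $f\circ\alpha^{3^n}\to f$ in $V$, a contradiction.
\end{proof}

\begin{remark}
The measure of $\mathbf L$ served only to show that $\st$ is almost onto. So the limit theory has no $\aleph_0$-saturated model on a standard Borel space, with true equality, in which all definable sets are Borel. The existence of Borel $\aleph_0$-saturated models for all countable theories was announced in \cite{FOM}. We know of no published proof, and the statement cannot hold in this sense.
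\end{remark}

\section{Applications: groups and semilattices}

We view groups as structures with a single binary operation. Let $\gamma_j(H)$ denote the lower central series of $H$, with $\gamma_0(H)=\gamma_1(H)=H$.

\begin{theorem}\label{thm:groups}
Let $k\ge1$.
\begin{enumerate}
\item Let $\C$ be a class of finite groups closed under finite direct powers. All QF-convergent sequences of weighted members of $\C$ have rank at most $k$ if and only if all members are nilpotent of class at most $k$.
\item Some QF-convergent sequence of uniform finite $2$-groups has rank exactly $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We check condition (3) of Theorem~\ref{thm:class}, with $d=k+1$. If $\gamma_d(H)\ne1$, then some left-normed commutator $[c_1,\dots,c_d]$ is nontrivial. Using the exponent of $H$, write the commutator as a word $w$ without inverses. For the formula $ww=w$, the grid $a_{\ell,1}=1$, $a_{\ell,2}=c_\ell$ has a pattern of size $2^d-1$.

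Suppose that $\gamma_d(H)=1$. We use the cube groups of Host and Kra \cite{HK}. For $T\subseteq[d]$ and $g\in\gamma_{|T|}(H)$, let $g^T$ be the function on subsets $U\subseteq[d]$ that equals $g$ if $U\supseteq T$ and $1$ otherwise. List the subsets as $T_1,\dots,T_{2^d}$ by nondecreasing size. Let $N_j$ be the group generated by the $g^{T_i}$ with $i\ge j$. Since $[g^T,h^{T'}]=[g,h]^{T\cup T'}$, each $N_j$ is normal in $N_1$. So every element of $N_1$ is a product $g_1^{T_1}g_2^{T_2}\cdots$, whose last factor is trivial. If it equals $1$ at every $U\ne[d]$, then evaluation at $T_1,T_2,\dots$ shows that all the $g_j$ are trivial.

Now take an equation $u=v$ and a $2$-grid. Identify $[2]^d$ with the subsets of $[d]$, coordinate by coordinate, so that a prescribed point corresponds to $[d]$. The values of each variable form an element of $N_1$, and hence so do the values of $uv^{-1}$. If the equation holds at all other points, it therefore holds at the prescribed one.

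(2) For $k=1$, take abelian $2$-groups. For $k\geq2$, let $H$ be the group of unitriangular matrices of size $k+1$ over $\mathbb F_2$. It has class $k$, and $\gamma_k(H)\cong\mathbb F_2$ is central. Let $G_n$ be the quotient of $H^n$ by the subgroup of vectors with sum zero in $\gamma_k(H)^n$. Pass to a QF-convergent subsequence. By (1), its rank is at most $k$.

On a random $m$-grid in $G_n$, the values of $[x_1,\dots,x_k]$ form a sum of $n$ independent, identically distributed vectors in $\mathbb F_2^{m^k}$. The support of each summand contains $0$. It also contains every unit vector, obtained by putting one suitable nontrivial element in each row. So the sum tends to the uniform law, and the equation expressing $[x_1,\dots,x_k]=1$ has entropy $m^k$. By Corollary~\ref{cor:rank}, the rank exceeds $k-1$.
\end{proof}

The rule for sampling from $w$ in Conjecture~\ref{conj} is left implicit in \cite{CHO}. By analogy with graphons, the product of $a$ and $b$ should be drawn from $w(a,b)$, once for each pair and independently. We refute a more permissive version, in which $ab$ and $ba$ may be correlated.

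A \emph{kernel} is a standard probability space $\Omega$ with a Borel map $\omega:\Omega^2\times[0,1]\to\Omega$. To evaluate a quantifier-free formula, draw its variables independently from $\Omega$, and compute
$$ab=\omega(a,b,\zeta_{\{a,b\}}).$$
Here the uniform seed $\zeta_{\{a,b\}}$ is drawn independently when the unordered pair is first met, and is then kept.

\begin{theorem}\label{thm:false}
Some QF-convergent sequence of uniform extraspecial $2$-groups has a limit that is represented by no kernel.
\end{theorem}
\begin{proof}
Take the sequence $(G_n)$ above for $k=2$, and suppose that a kernel represents its limit. Draw $x,x',y,z$, and consider the events
$$E:\ (xy)z=(xz)y,\qquad E':\ (x'y)z=(x'z)y.$$
In every group, both are equivalent to $yz=zy$. So these three events almost surely coincide for the kernel.

Any two of $y,z,x,xy,xz,x',x'y,x'z$ agree in $G_n$ with probability $1/|G_n|$. For the kernel they are thus almost surely distinct. The event $E$ uses the seeds of
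$$\{x,y\},\quad\{x,z\},\quad\{xy,z\},\quad\{xz,y\},$$
and $E'$ uses those of the corresponding pairs with $x'$. These eight pairs are distinct. Hence, given $(y,z)$, the events $E$ and $E'$ are independent and have the same probability $u(y,z)$. As they coincide, $u^2=u$ almost everywhere.

So the truth value of $yz=zy$ is almost surely $u(y,z)$. By the proof of Lemma~\ref{lem:grid}(1), the commutation pattern of a random $m$-grid has entropy $o(m^2)$. But we computed above that its entropy is $m^2$.
\end{proof}

Finally, the characterization of uniform limits in \cite{CHO} has a counterpart for all semilattices.

\begin{corollary}\label{cor:semi}
An algebron with one binary operation is a QF-limit of uniform finite semilattices of orders tending to infinity if and only if, almost surely, the $g_i$ are distinct and generate a semilattice.
\end{corollary}
\begin{proof}
Necessity is clear. Conversely, almost surely no $g_i$ is a meet of other generators, since Lemma~\ref{lem:rec}(1) would then give two equal generators. Take $g_1,\dots,g_n$ with good empirical statistics, as in Theorem~\ref{thm:qf}, and let $L$ be the finite semilattice they generate. Replace each $g_i$ in the poset $L$ by a chain with $m$ elements. The result $L'$ is a semilattice, and its projection to $L$ is a homomorphism.

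The quantifier-free type of a tuple in a semilattice is determined by the inequalities $\bigwedge_{i\in S}x_i\le x_j$ with $j\notin S$. For a tuple taken from distinct chains, the two sides have distinct projections. So the inequality holds in $L'$ exactly when it holds in $L$. A uniform $p$-tuple of $L'$ lies in distinct chains with probability tending to $1$, as first $m$ and then $n$ tend to infinity.
\end{proof}

\end{document}
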